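\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}

\title{A finite alphabet for positive braid surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader, Dehornoy and Liechti showed that fibre surfaces of positive braids are almost well-quasi-ordered by the minor relation. We give an elementary proof, which needs neither Higman's lemma nor any form of Kruskal's theorem. Up to a small loss, the surfaces are words in a finite alphabet, and two of these words nearly match by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

This note is about comparing Seifert surfaces after cutting away a small part of their topology. A Seifert surface $\Sigma' \subset \R^3$ is a minor of another one, written $\Sigma'<\Sigma$, if it can be isotoped into the interior of $\Sigma$ so that no component of its complement is a disc. The relation is transitive. All our minors will arise by cutting along properly embedded arcs and discarding components.

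A positive braid word $\beta$ on $n$ strands is a word in the generators $\sigma_1,\ldots,\sigma_{n-1}$. Its canonical surface $\Sigma(\beta)$ has a disc for each strand and a half-twisted band for each letter. If no generator is missing, $\beta$ is called non-split, and $\Sigma(\beta)$ is the fibre surface of its closure~\cite{St}. Baader and Dehornoy asked whether these fibre surfaces are well-quasi-ordered, that is, whether among infinitely many of them, one is always a minor of another~\cite[Question~4.1]{BD}. This holds for divides~\cite{BD} and for arborescent plumbings of Hopf bands~\cite{DLM}. For positive braids it appears to be open, but Baader, Dehornoy and Liechti proved the following approximation~\cite[Theorem~1]{BDL}.

\begin{theorem} \label{main}
Let $\Sigma_1,\Sigma_2,\ldots$ be fibre surfaces of non-split positive braids, and let $0<r<1$. Then, for some $i<j$, the surfaces $\Sigma_i$ and $\Sigma_j$ have a connected common minor $\Sigma$ with
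$$|\chi(\Sigma)| \geq r|\chi(\Sigma_i)|.$$
\end{theorem}

In their terminology, $\Sigma_i$ is an $r$-minor of $\Sigma_j$. Their proof, the only one we know of, cuts each surface into a sum of braid surfaces with boundedly many strands. There are infinitely many possible summands, so two layers of order theory are needed. Higman's lemma~\cite{H} compares the summands, and a case of Kruskal's theorem~\cite{K,Ra} compares sequences of summands. We dispense with both, at the price of one more cut, which leaves only finitely many summands. The second theorem of~\cite{BDL}, on roots of full twists, is independent of the first and is not discussed here.

To state what the cuts achieve, we fix a convention for sums. Three Hopf bands can be summed to bound either four rings in a row or one ring carrying three others, so any argument with sums has to record where they are taken. Define a \emph{bead} to be a connected Seifert surface, up to isotopy, with two marked boundary components, the entry and the exit, which may coincide. The \emph{chain} $X_1X_2\cdots X_m$ is the boundary connected sum of the beads $X_t$ in which the exit of each is joined to the entry of the next. The empty chain is a disc.

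Let $A_N$ be the set of beads whose surface comes from a non-split positive word on at most $N$ strands and has first Betti number $1 \leq b_1 \leq N^4$. Such a word has fewer than $N^4+N$ letters, so $A_N$ is finite.

\begin{proposition} \label{chain}
Let $N \geq 4$. The fibre surface $\Sigma$ of a non-split positive braid has a minor $\Sigma'$ which is a chain of beads from $A_N$ and satisfies
$$b_1(\Sigma') \geq \left(1-\tfrac{3}{N}\right) b_1(\Sigma).$$
\end{proposition}

Both cuts in the proof were used before to estimate signatures. The vertical one, which is also the first step in~\cite{BDL}, appears in Feller's Reduction Lemma~\cite{F}; for planar graphs it is Baker's shifting technique~\cite{Ba}. The horizontal one is a variant of the cut by which Gambaudo and Ghys show that the signature is a quasimorphism~\cite[Proposition~5.1]{GG}. The outcome is analogous to Lipton and Tarjan's division of a planar graph into pieces of bounded size~\cite{LT}.

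\section{Chains}

Recall that a connected Seifert surface is a boundary connected sum of $S$ and $S'$ if some sphere in $\R^3 \cup \{\infty\}$ meets it transversely in a single arc and divides it into copies of $S$ and $S'$. A summand can be shrunk and slid along the boundary of the other. Hence the sum depends only on the oriented surfaces $S,S'$ and on the two boundary components that are joined. In particular, a chain is determined by its sequence of beads, beads that are discs can be omitted, and $b_1$ is additive. Moreover,
\begin{equation} \label{delete}
\text{deleting a bead from a chain produces a minor.}
\end{equation}
Indeed, a bead at either end can be cut off. Any other bead, being connected, can be cut down to a thin strip joining its two neighbours, and this strip is a disc.

We place the surface of a braid word of length $\ell$ as follows. The $k$-th disc is the rectangle $\{k\} \times [0,\ell+1] \times [0,1]$. If the $t$-th letter is $\sigma_k$, its band runs between the discs $k$ and $k+1$, close to the segment $[k,k+1] \times \{t\} \times \{0\}$.

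\begin{proof}[Proof of Proposition~\ref{chain}]
Write $\Sigma=\Sigma(\beta)$. Call the first occurrence of each generator in $\beta$ \emph{fixed}, and all other letters \emph{free}. The discs and the fixed bands together form a disc, so there are $b_1(\Sigma)$ free letters.

\smallskip
\noindent
\emph{Vertical cut.} Sort the free letters $\sigma_k$ by the residue of $k$ modulo $N$, and choose a residue class with at most $b_1(\Sigma)/N$ of them. Cut the bands of these letters. For each index $k$ in the class, the plane $x=k+\frac12$ now meets the surface in a single arc. These planes divide the surface into a chain of \emph{blocks}, each the surface of a non-split positive word on at most $N$ strands. A block with $f$ free letters has $b_1=f$. If $f \leq N^4$, it is a disc or belongs to $A_N$, and we keep it.

\smallskip
\noindent
\emph{Horizontal cut.} Consider a block with $f>N^4$, and read in order the letters whose bands meet it. At most $N+1$ of these are fixed, counting those that lead to the neighbouring blocks. The free ones therefore form at most $N+2$ runs. Divide each run into factors of length $N^2$ and at most one shorter factor. The number of factors is at most
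$$f/N^2+N+2 \leq 2f/N^2.$$
View each factor $u$ as a word on the strands of the block. Its surface $\Sigma(u)$, possibly disconnected, has $|u|$ bands and at most $N$ discs, so $b_1(\Sigma(u)) \geq |u|-N$. Thus the components $P_1,\ldots,P_m$ of all the surfaces $\Sigma(u)$ satisfy
$$b_1(P_1)+\dots+b_1(P_m) \geq \left(1-\tfrac{2}{N}\right)f.$$

If $u$ extends from position $t$ to position $t'$ of $\beta$, and a component $P$ of $\Sigma(u)$ uses the strands $k,\ldots,k'$, then the box
$$[k-\tfrac13,k'+\tfrac13] \times [t-\tfrac13,t'+\tfrac13] \times [-\tfrac12,\tfrac12]$$
meets the surface in a copy of $P$. The boundary of this box meets the surface in one arc on each of the discs $k,\ldots,k'$. Cut along all these arcs but one, and do so for every box. The boxes are disjoint, and the part of the block outside them is a disc, made of the notched rectangles and the fixed bands. We are left with this disc, onto whose boundary the surfaces $P_1,\ldots,P_m$ and the neighbouring blocks are summed. In other words, the block has been replaced by the chain $P_1 \cdots P_m$, where the entry and the exit of each bead are both the boundary component along which it is attached. These beads have $b_1 \leq N^2$, so they are discs or belong to $A_N$.

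\smallskip
Treat all blocks with $f>N^4$ in this way, and omit the beads that are discs. The resulting chain $\Sigma'<\Sigma$ has
\[
b_1(\Sigma') \geq \left(1-\tfrac{2}{N}\right)\left(1-\tfrac{1}{N}\right)b_1(\Sigma) \geq \left(1-\tfrac{3}{N}\right)b_1(\Sigma). \qedhere
\]
\end{proof}

\section{Almost subwords}

A subword of a word $w$ is obtained by deleting letters, and $|w|$ denotes the length of $w$. Since we can afford to lose a few beads, a weak substitute for Higman's lemma is enough. It comes down to the fact that the unit interval has finite length.

\begin{lemma} \label{words}
Let $w_1,w_2,\ldots$ be words in a finite alphabet $A$, and let $\varepsilon>0$. Then, for some $i<j$, deleting at most $\varepsilon|w_i|$ letters from $w_i$ gives a subword of $w_j$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that $0<|w_1| \leq |w_2| \leq \cdots$. Write each word along $[0,1)$, using half-open cells of equal length, one per letter. For $i<j$, say that $w_j$ \emph{misses} a cell of $w_i$ if no cell of $w_j$ with the same letter has its midpoint in it. The cells that are not missed spell a subword of $w_j$. Hence the missed ones have total length greater than $\varepsilon$.

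Infinitely many words miss the same set of cells of $w_1$. Keep only $w_1$ and these words, repeat with the next word kept, and so on. In the resulting infinite sequence, every word has a set of cells of total length greater than $\varepsilon$ which are missed by all later words. Call these cells \emph{lost}.

If the open middle halves of two intervals meet, then the longer interval contains the midpoint of the other, and for equal lengths each does. As later words have cells that are no longer, the middle halves of all lost cells with a given letter are pairwise disjoint. So the middle halves of all lost cells have total length at most $|A|$. But each word contributes more than $\varepsilon/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an integer $N \geq 8/(1-r)$. Proposition~\ref{chain} provides chains $\Sigma_k'<\Sigma_k$, spelled by words $w_k$ in the finite alphabet $A_N$. Lemma~\ref{words} with $\varepsilon=N^{-5}$ gives $i<j$ and a common subword of $w_i$ and $w_j$. By~\eqref{delete}, the chain $\Sigma$ spelled by this subword is a connected common minor of $\Sigma_i$ and $\Sigma_j$. Every bead of $A_N$ has $1 \leq b_1 \leq N^4$, so
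$$b_1(\Sigma_i')-b_1(\Sigma) \leq N^4 \varepsilon |w_i| \leq b_1(\Sigma_i')/N.$$
With $b=b_1(\Sigma_i)$, we get $b_1(\Sigma) \geq (1-\frac{4}{N})b$. If $b \geq 2$, then $b \leq 2(b-1)$, and
$$|\chi(\Sigma)| \geq b_1(\Sigma)-1 \geq \left(1-\tfrac{8}{N}\right)(b-1) \geq r|\chi(\Sigma_i)|.$$
If $b \leq 1$, then $|\chi(\Sigma_i)| \leq 1$, and we take a disc for $\Sigma$ instead.
\end{proof}

\end{document}
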